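\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cJ{{\mathcal J}}
\def\wt#1{\widetilde{#1}}
\def\wl#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\vp{\varphi}
\def\lra{\longrightarrow}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[The normal bundle of an exceptional $\P^1$]%
{The normal bundle of an exceptional $\P^1$
from two binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stevens gave a formula for the normal bundle of a smooth rational
curve in the total space of a smoothing of a surface with rational
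double points. We obtain it from the greatest common divisor of two
binary forms, which make up the differential of the smoothing
parameter. The argument shows that the original statement lacks a
numerical hypothesis, one which is satisfied whenever the normal bundle
has a positive summand. We prove that this hypothesis is necessary,
and find all normal bundles which occur without it.
\end{abstract}

\maketitle

\section*{Introduction}
A function on a 3-fold which vanishes on a smooth curve has a linear
part along that curve, and this is a section of the conormal bundle.
If the curve is rational, such a section is just a pair of binary
forms. Their common zeros are the points where the zero set of the
function is singular. If there are many common zeros, little freedom
is left for the degrees of the forms, and the singularities of one
surface through the curve determine the normal bundle.

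We apply this observation to the 3-folds of Stevens \cite{St}, who
extended a construction of Pinkham \cite{Pin}. They are smooth total
spaces of smoothings of a partial resolution of a surface singularity,
with one exceptional curve $C\cong\P^1$ and only rational double
points. Two numbers are read off from the resolution graph: the
self-intersection $-c$ of $C$, and the sum $b$ of the resolution
depths of its neighbours. According to \cite[Theorem 9]{St} the
normal bundle of $C$ in the 3-fold is
\begin{equation}\label{formula}
N\cong\cO(b-c)\oplus\cO(-b)\;.
\end{equation}

No condition on $b$ and $c$ is imposed there, and in that generality
the statement is false (Example \ref{counter}). We prove it in the
whole range in which it is true: \emph{formula \eqref{formula} holds
for all such smoothings of a given surface if and only if
$c\leq 2b+1$}. This range contains all applications made in
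\cite{St}. Outside it the formula holds for some smoothings and fails
for others.

The proof in \cite{St} passes to an embedded resolution of the
surface. It compares the normal bundles in the two 3-folds, computes
multiplicities in the total transform, carries an exact sequence back
to the original 3-fold, and finally has to split this sequence.
We need no second 3-fold, no exact sequence and no cohomology. One
substitution in a local equation shows that the two forms have $b$
common zeros, and by adjunction their degrees add up to $c$.

The tools are not new. The section of the conormal bundle defined by
a surface is used for space curves by Ellia \cite[Sect.~2]{El},
together with adjunction on the minimal resolution. He notes that its
number of zeros is the invariant $p_1$ of Jaffe \cite{Ja2}, and
computes it for $A_n$ from the normal forms of \cite{Ja1}. The order
of a zero is also N\'eron's measure for the defect of smoothness, and
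the idea that it drops under blowing up is that of N\'eron's
smoothening process \cite[3.3]{BLR}. What we add is the comparison
with the resolution depth, and the consequences for the splitting type.

Section \ref{sect_local} contains the local computation and Section
\ref{sect_main} the proof of the formula. The last section is not
needed for that proof; it shows that the result cannot be improved.

\section{Smooth curves through rational double points}
\label{sect_local}
\subsection{Resolution depth}
We use two classical properties of a rational double point $(S,P)$
and its minimal resolution $\rho\colon\wt S\to S$, see \cite{Du} and
\cite[Chap.~4]{Re}. Firstly, $K_{\wt S}=\rho^*K_S$. Secondly, $\wt S$
is reached by repeatedly blowing up singular points, and all
singularities met on the way are rational double points.

\begin{definition}[{\cite[Sect.~4]{St}}]
The \textit{resolution depth} of an irreducible exceptional curve
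$E\subset\wt S$ is the least number of such blow ups after which $E$
is no longer contracted.
\end{definition}

Let $C\subset S$ be a smooth curve through $P$, with strict transform
$\wt C\subset\wt S$. A function on $S$ which restricts to a local
parameter of $C$ at $P$ vanishes on every exceptional curve, but only
to first order on $\wt C$. So $\wt C$ meets exactly one exceptional
curve $E$. At any stage of the resolution process the point of $C$
over $P$ is therefore a singular point of the surface precisely when
$E$ is still contracted. Blowing up other points has no effect on
this point. Hence \emph{the depth of $E$ is the number of times the
point on $C$ has to be blown up to make the surface smooth there}.

\subsection{The linear part of the equation}
Let $S$ be the divisor of a function $t$ on a smooth 3-fold, and let
$\cJ$ be the ideal sheaf of $C$ in the 3-fold. We write $dt$ for the
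class of $t$ in the conormal bundle $\cJ/\cJ^2$.

\begin{lemma}\label{order}
The order of vanishing of $dt$ at $P$ is the resolution depth of $E$.
\end{lemma}

\begin{proof}
Take coordinates $(x,y,z)$ at $P$ in which $C$ is the $x$-axis. Then
\[
t\equiv f(x)\,y+g(x)\,z \mod (y,z)^2\;,
\]
and the order of $dt$ is $\nu=\min(\ord f,\ord g)$. The surface is
smooth at the origin if and only if $\nu=0$. If it has a double
point, its blow up has the equation
\[
\frac{t(x,xy,xz)}{x^2}\equiv
\frac{f(x)}{x}\,y+\frac{g(x)}{x}\,z \mod (y,z)^2\;,
\]
in a chart where the strict transform of $C$ is again the $x$-axis.
So each blow up lowers $\nu$ by one, and the surface becomes smooth
at the point on $C$ after exactly $\nu$ steps.
\end{proof}

\section{The normal bundle}\label{sect_main}
Let $\wh H$ be a partial resolution of a normal surface singularity
$\wl H$, considered as germ along its exceptional set, which we assume
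to be a smooth rational curve $C$. Suppose that the singularities of
$\wh H$ are rational double points $P_1,\dots,P_k$. On the minimal
resolution $\wt H$ the strict transform $\wt C$ meets one curve over
each $P_j$; let $b_j$ be its resolution depth. We put
\[
b=b_1+\dots+b_k\;,\qquad c=-\wt C^2\;.
\]

\begin{theorem}\label{main}
Let $\wt X$ be the total space of a 1-parameter smoothing of $\wh H$,
and suppose that $\wt X$ is smooth. Write
$N_{C/\wt X}\cong\cO(-p)\oplus\cO(-q)$. Then $p+q=c$, and
\[
N_{C/\wt X}\cong\cO(b-c)\oplus\cO(-b)
\]
unless both $p>b$ and $q>b$. In particular, this formula holds
whenever $c\leq 2b+1$.
\end{theorem}

\begin{proof}
The surface $\wh H$ is the divisor of the smoothing parameter $t$ and
has only rational double points, so
\[
K_{\wt X}\cdot C=K_{\wh H}\cdot C=K_{\wt H}\cdot\wt C\;.
\]
By adjunction the left hand side is $p+q-2$ and the right hand side
is $c-2$. Thus $p+q=c$.

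The section $dt$ of $\cJ/\cJ^2\cong\cO(p)\oplus\cO(q)$ is a pair of
binary forms of degrees $p$ and $q$. It vanishes only at the points
$P_j$, so by Lemma \ref{order} the greatest common divisor of the
forms has degree $b$. If one form is zero, then the other has degree
$b$. If neither is zero, then $p\geq b$ and $q\geq b$. Therefore
either one of $p$, $q$ equals $b$ and the other $c-b$, or both exceed
$b$, in which case $c\geq 2b+2$.
\end{proof}

In the excluded case both summands are negative. So no numerical
condition has to be checked if the normal bundle has a summand of
nonnegative degree.

\begin{example}[{cf.~\cite[Sect.~4]{St}}]
If $\wt C^2=-n-1$ and $\wh H$ has $2n+1$ singularities of type $A_1$,
then $c=n+1$ and $b=2n+1$. The normal bundle is
$\cO(n)\oplus\cO(-2n-1)$.
\end{example}

\begin{remark}
The situation which motivates \cite{St} is that of a contraction
$\pi\colon(\wt X,C)\to(X,0)$, with $\wh H$ the preimage of a
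\emph{general} hyperplane section of $X$. If this surface is singular,
then $c<b$, so the formula holds. For suppose that $c\geq b$. Then
$p,q\geq0$ by the Theorem, so $H^1(C,\cJ^m/\cJ^{m+1})=0$ for all $m$,
and $R^1\pi_*\cJ^2=0$ by the theorem on formal functions. Every pair
of forms of degrees $p$ and $q$ is then the linear part of a function
in the maximal ideal of $(X,0)$. A general pair has no common zero,
so $\wh H$ is smooth.
\end{remark}

\section{Negative normal bundles}
The second possibility in Theorem \ref{main} does occur, even when
$\wh H$ is singular, $C$ is exceptional in $\wt X$ and the other fibres
contain no compact curves.

\begin{example}\label{counter}
Let $\wt X$ be the total space of $\cO(-2)\oplus\cO(-2)$, with charts
$(x,y,z)$ and $(\xi,\eta,\zeta)=(x^{-1},x^2y,x^2z)$. The zero section
$C$ is exceptional, and it is the only compact curve. The function
\[
t=xy+x^2z+z^2=\xi\eta+\zeta+\xi^4\zeta^2
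\]
has a single critical point, at the origin of the first chart, where
$\wh H=\{t=0\}$ has an $A_1$-singularity. So $b=1$, and $c=2+2=4$.

The value of $c$ can also be checked directly. On the minimal
resolution we have coordinates $(x,u)$ with $z=xu$ and $y=-xu(x+u)$,
in which $\wt C$ is given by $u=0$. The global function
$\eta=-x^3u(x+u)$ vanishes simply along $\wt C$, and the rest of its
divisor has intersection number $3+1$ with $\wt C$.

Thus $\wt X$ is a smoothing of a partial resolution of the cyclic
quotient singularity whose graph consists of a $(-4)$-curve and a
$(-2)$-curve. The normal bundle is $\cO(-2)\oplus\cO(-2)$, whereas
\eqref{formula} would give $\cO(-3)\oplus\cO(-1)$.
\end{example}

In general we can view $dt$ as a map $N_{C/\wt X}\to\cO_C$. Its image
is $M\cong\cO(-b)$ by Lemma \ref{order}, so its kernel is
$L\cong\cO(b-c)$. This recovers the exact sequence
\begin{equation}\label{ext}
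0\lra L\lra N_{C/\wt X}\lra M\lra 0
\end{equation}
of \cite{St}, which is valid for all $b$ and $c$. The gap in
\cite{St} is in the last step, where the splitting is inferred from
$H^0(N_{C/\wt X})=H^0(L)$. In Example \ref{counter} both spaces are
zero, but the sequence does not split.

In fact every bundle allowed by Theorem \ref{main} can be obtained
without changing the surface.

\begin{proposition}\label{sharp}
Let $\wh H\subset\wt X$ be as in Theorem \ref{main}. Let $p$, $q$ be
any integers with $p+q=c$, such that $p=b$ or $p,q>b$. Then $\wh H$
has a 1-parameter smoothing with smooth total space, in which $C$ has
normal bundle $\cO(-p)\oplus\cO(-q)$.
\end{proposition}

\begin{proof}
The required bundle is an extension of $M$ by $L$. For $p=b$ it is
the split one, and otherwise two coprime forms of degrees $p-b$ and
$q-b$ map it onto $\cO(-b)$, with kernel $\cO(b-c)$. So it suffices
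to realise every element of $H^1(C,L\otimes M^{-1})$ as the class of
the sequence \eqref{ext} of some smoothing.

At a point of $C$ where $\wh H$ is smooth choose coordinates
$(x,y,t)$ on $\wt X$ with $C=\{y=t=0\}$, and scale $x$ so that they
are defined for $|x|<3$. Cover $C$ by the Stein open sets
$U_0=\{|x|<2\}$ and $U_1=C\setminus\{|x|\leq1\}$. Over $U_0$ the
bundle $L$ is generated by $\partial_y$, and $M$ by the image of
$\partial_t$. Every element of $H^1(C,L\otimes M^{-1})$ is therefore
represented by a holomorphic function $\vp(x)$ on $U_0\cap U_1$.

Take the germs of $\wt X$ along $U_0$ and $U_1$, and glue them along
$U_0\cap U_1$ by
\[
(x,y,t)\mapsto(x,\,y+\vp(x)t,\,t)
\]
instead of the identity. This map preserves $t$ and is the identity
for $t=0$. We get a smooth 3-fold germ along $C$ with a function $t$,
whose zero fibre is $\wh H$ and whose only critical points are the
$P_j$, so again a smoothing of $\wh H$. On the normal bundle the
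gluing map fixes $\partial_y$ and sends $\partial_t$ to
$\partial_t+\vp\,\partial_y$. The class of \eqref{ext} is thus
changed by the class of $\vp$, which was arbitrary.
\end{proof}

Taking $p=b$ we see that \eqref{formula} always holds for a suitable
smoothing. If $c\geq2b+2$ we can also take $p=b+1$, and then
\eqref{formula} fails. In this last case the normal bundle is
negative, so $C$ is exceptional in the 3-fold by Grauert's criterion
\cite{Gr}. Hence there is no surface $\wh H$ with $c\geq 2b+2$ for
which the formula holds for all smoothings, even if one admits only
those in which $C$ can be contracted.

\begin{thebibliography}{9}

\bibitem{BLR}
S. Bosch, W. L\"utkebohmert and M. Raynaud,
\textit{N\'eron models}.
Ergeb. Math. Grenzgeb. (3) \textbf{21}, Springer, Berlin, 1990.

\bibitem{Du}
A. H. Durfee,
\textit{Fifteen characterizations of rational double points and
simple critical points}.
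Enseign. Math. (2) \textbf{25} (1979), 131--163.

\bibitem{El}
Ph. Ellia,
\textit{Complete intersections primitive structures on space curves}.
arXiv:1409.3801.

\bibitem{Gr}
H. Grauert,
\textit{\"Uber Modifikationen und exzeptionelle analytische Mengen}.
Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{Ja1}
D. B. Jaffe,
\textit{Local geometry of smooth curves passing through rational
double points}.
Math. Ann. \textbf{294} (1992), 645--660.

\bibitem{Ja2}
D. B. Jaffe,
\textit{Applications of iterated curve blowup to set-theoretic
complete intersections in $\P^3$}.
J. Reine Angew. Math. \textbf{464} (1995), 1--45.

\bibitem{Pin}
H. Pinkham,
\textit{Factorization of birational maps in dimension 3}.
In: Singularities, Part 2 (Arcata, 1981), Proc. Sympos. Pure Math.
\textbf{40}, Amer. Math. Soc., 1983, 343--371.

\bibitem{Re}
M. Reid,
\textit{Chapters on algebraic surfaces}.
In: Complex algebraic geometry (Park City, 1993), IAS/Park City Math.
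Ser. \textbf{3}, Amer. Math. Soc., 1997, 3--159.

\bibitem{St}
J. Stevens,
\textit{Deforming nonnormal isolated surface singularities and
constructing 3-folds with $\P^1$ as exceptional set}.
arXiv:1512.03642 (2015). All references are to this version.

\end{thebibliography}
\end{document}
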